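\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}

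\begin{document}

\title[Chow cohomology of toric variety bundles]{Chow cohomology of toric variety bundles with singular base and incomplete fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow cohomology ring of every toric variety bundle, over any base and any field. It consists of the piecewise polynomial classes on the support of the fibre fan whose germs are constant along the cones. When the support is quasi-convex, we identify it with a ring of Minkowski weights valued in the Chow cohomology of the base. This extends the theorem of Carocci, Monin and Nabijou, which requires a smooth base and a complete fan. Quasi-convexity is the exact threshold: for every other fan, the Chow cohomology of the bundle is not determined by that of the base together with the Chern classes of the twisting. We also compute the equivariant Chow cohomology of every toric variety bundle.
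\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Carocci, Monin and Nabijou \cite{CMN} identified the Chow cohomology of a toric variety bundle with a ring of Minkowski weights, assuming that the base is smooth and the fibre is complete. We compute this ring under neither assumption, and we find exactly the fans for which Minkowski weights continue to describe it.

\subsection{Results}
Let $p\colon Y\to X$ be a toric variety bundle whose fibre fan $\Sigma$ lies in a lattice $N$ of rank $n$. Let $M$ be the dual lattice and put $S=\Sym M$. The Chern classes of the twisting give a ring homomorphism
\[ \delta\colon S\to A^\star X. \]
We call $\Sigma$ \textbf{quasi-convex} if the integral local homology of its support $|\Sigma|$ vanishes in degrees below $n$. Complete fans are quasi-convex, and so are fans with convex support of dimension $n$. Table~1 lists our four theorems, after the result which they extend.

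\begin{center}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Ring & Description & $X$ & $\Sigma$ & Reference\\ \hline\hline
$A^\star Y$ & Minkowski weights & Smooth & Complete & \cite{CMN}\\ \hline\hline
$A^\star Y$ & Constructible classes & Any & Any & Theorem~\ref{thm:A}\\ \hline
$A^\star Y$ & Minkowski weights & Any & Quasi-convex & Theorem~\ref{thm:B}\\ \hline
$A^\star Y$ & None in terms of $(A^\star X,\delta)$ & Varying & Not quasi-convex & Theorem~\ref{thm:C}\\ \hline
$A^\star_T Y$ & Piecewise polynomials & Any & Any & Theorem~\ref{thm:D}\\ \hline
\end{tabular}

\smallskip\textsc{Table 1.} Results and hypotheses
\medskip
\end{center}

All coefficients are integral. The ground field is arbitrary, because the only singularities we resolve are toric ones.

\subsection{Background}
The closest earlier results are the following.
\begin{itemize}
\item Fulton and Sturmfels \cite{FS} describe the Chow cohomology of a complete toric variety by Minkowski weights and a displacement rule, using the duality theorem of \cite{FMSS}. Theorems~A and~B of \cite{CMN} extend this to bundles with complete fibre over a smooth base in characteristic zero.
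\item Suzuki \cite{Suzuki} deduces from \cite{CMN} a description for toric stacks. Cobb and Schenck \cite{CS} study the map from piecewise polynomials to Minkowski weights. Both papers assume that the fan is complete.
\item Without completeness, Payne \cite{Payne} computes the equivariant ring of every toric variety, and Edidin and Richey \cite{ER} show that the ordinary ring of an affine toric variety is $\Z$. We know of no earlier combinatorial description of the ordinary ring for a general fan, even when $X$ is a point.
\item Quasi-convex fans were introduced, with real coefficients, by Barthel, Brasselet, Fieseler and Kaup \cite{BBFK}. They are the fans whose equivariant intersection cohomology is free.
\end{itemize}
Like Payne, we pass from smooth to singular fans by Kimura's descent theorem \cite{Kimura}. Piecewise polynomials on all subdivisions at once appear in Brion's work on the polytope algebra \cite{Brion}.

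\subsection{Highlights}

\subsubsection{Constructible classes (Section~\ref{sec:constructible})}
Let $\PP(|\Sigma|)$ be the ring of functions which are piecewise polynomial on some subdivision of $\Sigma$. Such a function has a germ at each point $u$, which is a piecewise polynomial on the tangent cone to $|\Sigma|$ at $u$. For smooth $X$, Theorem~\ref{thm:A} says that
\[ A^\star Y=\{c\in A^\star X\otimes_S\PP(|\Sigma|) : \text{the germ $c_u$ is constant on the relative interior of each $\sigma\in\Sigma$}\}. \]
For singular $X$ the same formula holds, once the tensor product is replaced by operational classes with coefficients in piecewise polynomials.

\subsubsection{Minkowski weights (Section~\ref{sec:MW})}
The weights in \cite{CMN} take values in $A_\star X$, and \cite[Remark~3.3]{CMN} observes that this forces $X$ to satisfy Poincar\'e duality. We take values in $A^\star X$, and we place weights only on the cones which meet the interior of $|\Sigma|$. The balancing condition and the displacement rule then keep their form for every base and every quasi-convex fan.

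\subsubsection{Sharpness (Section~\ref{sec:sharp})}
For each fan which is not quasi-convex we construct a morphism of varieties $X'\to X$ which induces an isomorphism on Chow cohomology, together with a bundle $Y\to X$ such that $A^\star Y$ and $A^\star(Y\times_XX')$ are not isomorphic. So Theorem~\ref{thm:B} cannot be extended by changing the definition of a weight, and some further invariant of a singular base must enter Theorem~\ref{thm:A}.

\subsubsection{Piecewise polynomials (Section~\ref{sec:PP})}
The equivariant ring consists of the piecewise polynomials with coefficients in $A^\star X$. When $A^\star X$ has torsion this can be larger than the ring $A^\star X\otimes_\Z\PP(\Sigma)$ given in \cite[Theorem~C]{CMN}; see Example~\ref{ex:torsion}.

\subsection{Applications}
Taking $X$ to be a point, Theorem~\ref{thm:A} computes the Chow cohomology of every toric variety. Taking $X$ to be a flag variety, it covers the toroidal horospherical varieties discussed in \cite{CMN}, whether or not they are complete.

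\subsection*{Conventions and notation}
Schemes are separated and of finite type over a field $\Bbbk$, and varieties are integral schemes. We write $A_\star$ for Chow groups and $A^\star$ for operational Chow cohomology \cite[Chapter~17]{Fulton}. References to \cite{CMN} are to the arXiv version.

\section{Toric variety bundles}\label{sec:setup}

\subsection{Bundles and strata}
Let $T$ be the split torus with character lattice $M$. For a rational cone $\sigma$, let $N_\sigma$ be the lattice spanned by $\sigma\cap N$, and let $T_\sigma\subseteq T$ be the corresponding subtorus. Put
\[ N(\sigma)=N/N_\sigma,\qquad M(\sigma)=\sigma^\perp\cap M,\qquad S_\sigma=S/M(\sigma)S. \]
We write $\sigma\succ\tau$ if $\tau$ is a facet of $\sigma$. In that case $n_{\sigma\tau}\in\sigma\cap N$ denotes a lift of a generator of $N_\sigma/N_\tau$. The ring of piecewise polynomials on a fan $\Sigma$ is $\PP(\Sigma)=\varprojlim_{\sigma\in\Sigma}S_\sigma$.

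Fix a scheme $X$ and a principal $T$-bundle $P\to X$. A fan $\Sigma$, with toric variety $Z_\Sigma$, gives the \textbf{toric variety bundle}
\[ p\colon Y_\Sigma=P\times^TZ_\Sigma\to X. \]
We abbreviate $Y_\Sigma$ to $Y$. For $m\in M$, let $L(m)$ be the line bundle on $X$ associated to $P$ such that the monomial $z^m$ is a rational section of $p^\star L(m)$. Setting $\delta(m)=c_1(L(m))$ defines $\delta\colon S\to A^\star X$. Chern classes commute with all bivariant classes \cite[Proposition~17.3.2]{Fulton}, so the image of $\delta$ is central.

The scheme $Y$ is stratified by the bundles of orbits $O(\sigma)=P/T_\sigma$. The closed stratum $p_\sigma\colon Y(\sigma)\to X$ is the toric variety bundle of the star of $\sigma$, a fan in $N(\sigma)$. We keep the same symbols after a base change $X'\to X$. For $m\in M(\tau)$, the divisor of $z^m$ on $Y(\tau)$ can be computed in local trivialisations over any subvariety of $X'$. As in \cite[Section~2]{CMN}, this gives
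\begin{equation}\label{eq:div}
\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,p_\sigma^\star\alpha=p_\tau^\star(\delta(m)\cap\alpha)\quad\text{in }A_\star(Y(\tau)\times_XX'),\qquad\alpha\in A_\star X'.
\end{equation}

\subsection{Local refinements}
Put $C=|\Sigma|$. If $u$ lies in the relative interior $\tau^\circ$ of $\tau\in\Sigma$, the tangent cone to $C$ at $u$ is
\[ C_u=C_\tau=\bigcup_{\sigma\supseteq\tau}(\sigma+N_{\tau,\R}). \]

\begin{definition}
A fan $\Gamma$ in $N$ \textbf{refines $\Sigma$ at $\tau$} if $|\Gamma|=C_\tau$ and each cone of $\Gamma$ lies in $\sigma+N_{\tau,\R}$ for some $\sigma\supseteq\tau$.
\end{definition}

A refinement at the zero cone is a subdivision. Smooth refinements exist by toric resolution, and one smooth fan can be chosen to satisfy finitely many such conditions with the same support. If $\Gamma$ refines $\Sigma$ at $\tau$, the projection $N\to N(\tau)$ induces a proper morphism over $X$,
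\[ h_\tau\colon Y_\Gamma\to Y(\tau)\subseteq Y. \]
For $\kappa\in\Gamma$, let $h_\tau(\kappa)$ be the smallest $\sigma\supseteq\tau$ with $\kappa\subseteq\sigma+N_{\tau,\R}$. On $O(\kappa)$ the morphism is the quotient map $P/T_\kappa\to P/T_\sigma$. This is a torsor under a split torus, so every field-valued point of the target lifts. It also follows that
\begin{equation}\label{eq:push}
h_{\tau\star}p_\kappa^\star\alpha=\begin{cases}p_\sigma^\star\alpha&\text{if }\dim\kappa=\dim\sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}
For a subdivision $\Delta$ of $\Sigma$ we write $\pi$ in place of $h_0$. If $\Gamma$ refines $\Delta$ at $\rho$, then it refines $\Sigma$ at $\pi(\rho)$, and
\begin{equation}\label{eq:compose}
\pi\circ h_\rho=h_{\pi(\rho)}.
\end{equation}
Indeed, the underlying toric morphisms agree on the dense torus.

\subsection{Envelopes}
An \textbf{envelope} is a proper morphism along which every field-valued point lifts. Examples are $h_\tau\colon Y_\Gamma\to Y(\tau)$ and finite closed covers.

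\begin{theorem}[{\cite[Theorem~2.3]{Kimura}; see also \cite[Appendix]{BGS}}]\label{thm:Kimura}
If $\widetilde V\to V$ is an envelope, then $A^\star V\to A^\star\widetilde V$ is injective. Its image consists of the classes whose two pullbacks to $\widetilde V\times_V\widetilde V$ agree.
\end{theorem}

In particular $A^\star V=A^\star V_{\mathrm{red}}$. We also need the following standard consequence.

\begin{corollary}\label{cor:glue}
Let $\widetilde V\to V$ be proper, and an isomorphism over the complement of a closed subscheme $F$ with preimage $\widetilde F$. Then $A^\star V=A^\star\widetilde V\times_{A^\star\widetilde F}A^\star F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Kimura} to $\widetilde V\sqcup F\to V$. Agreement on $\widetilde F$ implies the descent condition on $\widetilde V\times_V\widetilde V$, because this scheme is covered by the diagonal and $\widetilde F\times_F\widetilde F$.
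\end{proof}

\section{Smooth fibres}\label{sec:smooth}

\noindent\textbf{Hypotheses:} $X$ is any scheme and the fan $\Delta$ is smooth.

\subsection{Classes with coefficients}
For every $X'\to X$, the group $A_\star X'$ is an $S$-module through $\delta$.

\begin{definition}
Let $E$ be a graded $S$-module, and place $A_dX'\otimes E^i$ in degree $d-i$. An element of $A^k(X;E)$ is a collection of $S$-linear maps
\[ c\colon A_\star X'\to A_\star X'\otimes_SE \]
of degree $-k$, one for each $X'\to X$, which commute with proper pushforward, flat pullback and refined Gysin maps.
\end{definition}

If $E$ is an $S$-algebra, then $A^\star(X;E)$ is an $A^\star X$-algebra: compose the operations and multiply in $E$.

\begin{lemma}\label{lem:coeff}
The natural map $A^\star X\otimes_SE\to A^\star(X;E)$ is an isomorphism if $E$ is finitely generated and projective, or if $X$ is smooth.
\end{lemma}

\begin{proof}
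The first case follows from the case $E=S$ by taking sums, shifts and summands. In the second case we may assume that $X$ is connected. The class of a variety $V$ over $X$ is obtained from $[X]$ by flat pullback to $V\times X$, followed by Gysin pullback to the graph. Hence $c\mapsto c([X])$ is injective. Its composite with the natural map is the Poincar\'e duality isomorphism $A^\star X\otimes_SE\to A_\star X\otimes_SE$.
\end{proof}

\subsection{The Stanley--Reisner description}
Let $v_1,\dots,v_r$ be the primitive generators of the rays of $\Delta$. Let $x_i$ be the piecewise linear function with $x_i(v_j)=1$ for $j=i$ and $x_i(v_j)=0$ otherwise. Then $\PP(\Delta)$ is the Stanley--Reisner ring: the monomials in the $x_i$ which are supported on cones form a basis, and the others vanish. An element $m\in M$ acts as $\sum_i\langle m,v_i\rangle x_i$.

Let $D_i\subseteq Y_\Delta$ be the Cartier divisor of the $i$th ray. Sending $x_i$ to $c_1(\OO(D_i))$ defines a homomorphism of $S$-algebras
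\[ \PP(\Delta)\to A^\star Y_\Delta,\qquad f\mapsto[f], \]
with central image. The next lemma is essentially known \cite{SU,CMN}. We prove it to cover all bases and fields.

\begin{lemma}\label{lem:homology}
The map $A_\star X\otimes_S\PP(\Delta)\to A_\star Y_\Delta$ given by $\alpha\otimes f\mapsto[f]\cap p^\star\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $U\subseteq\Aff^r$ be the set of points whose vanishing coordinates span a cone of $\Delta$. The torus $G=\mathbb G_m^r$ acts on $U$, and maps to $T$ by the $v_i$. Since $\Delta$ is smooth, Cox's construction \cite{Cox} exhibits $P\times U$ as a $G$-torsor over $Y_\Delta$. Thus $A_\star Y_\Delta=A_\star^G(P\times U)$, with a shift in degree \cite[Proposition~8]{EG}.

Choose a basis $m_1,\dots,m_n$ of $M$. Then $P\times U$ is open in a $G$-equivariant vector bundle of rank $n+r$ over $X$, whose equivariant Chow group is $A_\star X[x_1,\dots,x_r]$. The complement is a union of subbundles. Up to sign, the top Chern classes of the corresponding quotient bundles are the classes $\delta(m_j)-\sum_i\langle m_j,v_i\rangle x_i$ and the squarefree monomials not supported on cones. The excision sequence gives the result.
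\end{proof}

Let $c\in A^\star(X;\PP(\Delta))$. Given $V\to Y_\Delta$ and $\alpha\in A_\star V$, regard $V$ as an $X$-scheme, write $c(\alpha)=\sum\alpha_i\otimes f_i$, and set
\[ \ev(c)\cap\alpha=\sum[f_i]\cap\alpha_i. \]
This defines a homomorphism of $A^\star X$-algebras.

\begin{proposition}\label{prop:smooth}
The map $\ev\colon A^\star(X;\PP(\Delta))\to A^\star Y_\Delta$ is an isomorphism.
\end{proposition}

\begin{proof}
Since $p$ is smooth, sending $\gamma$ to the operation $\alpha\mapsto\gamma\cap p^\star\alpha$ identifies $A^\star Y_\Delta$ with the bivariant group $A^{\star-n}(Y_\Delta\to X)$, by \cite[Proposition~17.4.2]{Fulton}. Lemma~\ref{lem:homology}, applied to every $X'\to X$, identifies this group with $A^\star(X;\PP(\Delta))$. The composite sends $\ev(c)$ to $c$, because $c$ commutes with $p^\star$.
\end{proof}

\subsection{Germs}
Let $\rho\in\Delta$ and $u\in\rho^\circ$. The \textbf{germ} of $f\in\PP(\Delta)$ at $u$ is the function $f_u$ on $C_u$ which is given on $\lambda+N_{\rho,\R}$, for $\lambda\supseteq\rho$, by the polynomial $f|_\lambda\in S_\lambda$. It does not change if $\Delta$ is subdivided. If $\Gamma$ refines $\Delta$ at $\rho$, then $f\mapsto f_u$ is a homomorphism of $S$-algebras $\PP(\Delta)\to\PP(\Gamma)$. It induces a map $c\mapsto c_u$ on classes with coefficients.

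\begin{lemma}\label{lem:germ}
If $\Gamma$ is smooth, then $h_\rho^\star[f]=[f_u]$ and $h_\rho^\star\ev(c)=\ev(c_u)$.
\end{lemma}

\begin{proof}
The second formula follows from the first. As an $S$-algebra, $\PP(\Delta)$ is generated by the $x_i$ with $v_i\notin\rho$. On the chart of a cone $\lambda\supseteq\rho$, such a divisor $D_i$ is cut out by $z^m$, where $m\in M(\rho)$ agrees with $x_i$ on $\lambda$. So $h_\rho^\star D_i$ has multiplicity $(x_i)_u(w)$ along the divisor of $Y_\Gamma$ with primitive generator $w$. Its class is therefore $[(x_i)_u]$.
\end{proof}

\section{Constructible classes}\label{sec:constructible}

\noindent\textbf{Hypotheses:} none on $X$ or $\Sigma$.

\smallskip
For the support $C$ of a fan, define
\[ \PP(C)=\varinjlim_\Delta\PP(\Delta),\qquad\Pi^\star(X;C)=\varinjlim_\Delta A^\star(X;\PP(\Delta)), \]
where $\Delta$ runs over the smooth fans with support $C$. If $X$ is smooth, Lemma~\ref{lem:coeff} gives
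\[ \Pi^\star(X;C)=A^\star X\otimes_S\PP(C). \]
Taking germs defines a homomorphism $\Pi^\star(X;C)\to\Pi^\star(X;C_u)$ for every $u\in C$.

\begin{definition}
A class $c\in\Pi^\star(X;|\Sigma|)$ is \textbf{constructible} if $c_u=c_{u'}$ in $\Pi^\star(X;C_\sigma)$ whenever $\sigma\in\Sigma$ and $u,u'\in\sigma^\circ$.
\end{definition}

\begin{mainthm}\label{thm:A}
Pullback to smooth subdivisions identifies the graded $A^\star X$-algebra $A^\star Y$ with the algebra of constructible classes in $\Pi^\star(X;|\Sigma|)$.
\end{mainthm}

\begin{example}
Let $X$ be a point. A class of degree one is a piecewise linear function $f$ on $|\Sigma|$, taken modulo $M$. At a general point of $\sigma$, the germ of $f$ is linear along $N_{\sigma,\R}$. So the class is constructible exactly when $f$ is linear on every cone, and we recover $A^1Z_\Sigma=\operatorname{Pic}Z_\Sigma$.
\end{example}

We prove a finite form of the theorem. Fix a smooth subdivision $\Delta$ of $\Sigma$. For each $\sigma\in\Sigma$, fix a smooth fan $\Gamma_\sigma$ which refines $\Delta$ at every $\rho$ with $\pi(\rho)=\sigma$.

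\begin{proposition}\label{prop:descent}
The map $\pi^\star\colon A^\star Y\to A^\star Y_\Delta$ is injective. A class $\gamma$ lies in its image if and only if
\begin{equation}\label{eq:constant}
h_\rho^\star\gamma=h_{\rho'}^\star\gamma\ \text{ in }A^\star Y_{\Gamma_\sigma}\qquad\text{whenever }\pi(\rho)=\pi(\rho')=\sigma.
\end{equation}
\end{proposition}

\begin{proof}
Injectivity holds because $\pi$ is an envelope, and \eqref{eq:constant} is necessary by \eqref{eq:compose}. Assume \eqref{eq:constant}. For each $\sigma$, choose $\rho_0\in\Delta$ contained in $\sigma$ and of the same dimension. Use $h_{\rho_0}$ to form
\[ V_\sigma=Y_{\Gamma_\sigma}\times_{Y_\Delta(\rho_0)}Y_{\Gamma_\sigma}, \]
with projections $q_1$ and $q_2$. By \eqref{eq:compose}, each pair $\rho,\rho'$ over $\sigma$ gives a proper morphism
\[ (h_\rho q_1,h_{\rho'}q_2)\colon V_\sigma\to Y_\Delta\times_YY_\Delta. \]

Together these morphisms form an envelope. To see this, let $(y,y')$ be a point of the target with values in a field $K$. Then $y\in O(\rho)$ and $y'\in O(\rho')$ for cones $\rho,\rho'$ over one cone $\sigma$. Lift $y$ and $y'$ to $K$-points of $P\subseteq Y_{\Gamma_\sigma}$. The lifts have the same image in $P/T_\sigma=P/T_{\rho_0}$, so they define a $K$-point of $V_\sigma$ over $(y,y')$.

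On $V_\sigma$ we have
\[ q_1^\star h_\rho^\star\gamma=q_1^\star h_{\rho_0}^\star\gamma=q_2^\star h_{\rho_0}^\star\gamma=q_2^\star h_{\rho'}^\star\gamma. \]
Hence the two pullbacks of $\gamma$ to $Y_\Delta\times_YY_\Delta$ agree, and $\gamma$ descends by Theorem~\ref{thm:Kimura}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:smooth} and Lemma~\ref{lem:germ} we have $\Pi^\star(X;C)=\varinjlim A^\star Y_\Delta$. The transition maps are pullbacks along envelopes, so they are injective. Every element of $\Pi^\star(X;|\Sigma|)$ is represented on a smooth subdivision $\Delta$ of $\Sigma$. By Lemma~\ref{lem:germ}, it is constructible if and only if it satisfies \eqref{eq:constant}. Now apply Proposition~\ref{prop:descent}.
\end{proof}

\begin{remark}
For smooth $X$, Proposition~\ref{prop:descent} presents $A^\star Y$ as the kernel of an explicit map
\[ A^\star X\otimes_S\PP(\Delta)\to\bigoplus_{\sigma,\rho,\rho'}A^\star X\otimes_S\PP(\Gamma_\sigma). \]
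In characteristic zero a singular base reduces to this case: apply Theorem~\ref{thm:Kimura} to the bundles over smooth envelopes $X_0\to X$ and $X_1\to X_0\times_XX_0$.
\end{remark}

\section{Minkowski weights}\label{sec:MW}

\noindent\textbf{Hypotheses:} $X$ is any scheme. Quasi-convexity is assumed only where stated.

\subsection{Weights on interior cones}

\begin{definition}
A fan with support $C$ is \textbf{quasi-convex} if $H_i(C,C\setminus\{u\};\Z)=0$ for all $u\in C$ and all $i<n$.
\end{definition}

This holds whenever $C$ is a topological $n$-manifold, possibly with boundary. It passes to subdivisions. It also passes to local refinements, because every point of $C_\tau$ has a neighbourhood homeomorphic to a neighbourhood of a point of $C$.

Call $\sigma\in\Sigma$ \textbf{interior} if $C_\sigma=N_\R$, that is, if the star of $\sigma$ is complete. Then $p_\sigma$ is proper, and every cone containing $\sigma$ is interior.

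\begin{definition}
A \textbf{Minkowski weight} of codimension $k$ assigns a class $W(\sigma)\in A^{k-\codim\sigma}X$ to each interior cone $\sigma$, subject to the balancing condition
\[ \sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle W(\sigma)=\delta(m)W(\tau)\qquad(\tau\text{ interior},\ m\in M(\tau)). \]
These weights form a graded $A^\star X$-module $\MW^\star(\Sigma;A^\star X)$.
\end{definition}

For $\gamma\in A^kY$ and an interior cone $\sigma$, define an operational class $W_\gamma(\sigma)$ on $X$ by
\[ W_\gamma(\sigma)\cap\alpha=p_{\sigma\star}(\gamma\cap p_\sigma^\star\alpha),\qquad\alpha\in A_\star X'. \]
By \eqref{eq:div}, $W_\gamma$ is a Minkowski weight. We call the $A^\star X$-linear map $\gamma\mapsto W_\gamma$ the \textbf{weight map}. A vector $v\in N$ is \textbf{generic} if it lies in no proper subspace of the form $N_{\sigma_1,\R}+N_{\sigma_2,\R}$ with $\sigma_1,\sigma_2\in\Sigma$.

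\begin{mainthm}\label{thm:B}
If $\Sigma$ is quasi-convex, then for every scheme $X$ the weight map is an isomorphism
\[ A^\star Y\cong\MW^\star(\Sigma;A^\star X). \]
For generic $v$ and interior $\tau$, the product is given by
\begin{equation}\label{eq:product}
W_{\gamma_1\gamma_2}(\tau)=\sum[N:N_{\sigma_1}+N_{\sigma_2}]\,W_{\gamma_1}(\sigma_1)W_{\gamma_2}(\sigma_2).
\end{equation}
The sum is over the cones $\sigma_1,\sigma_2\supseteq\tau$ with $\codim\sigma_1+\codim\sigma_2=\codim\tau$ and $\sigma_1\cap(\sigma_2+v)\neq\emptyset$.
\end{mainthm}

For smooth $X$ and complete $\Sigma$, capping with $[X]$ gives the statements of \cite[Theorems~A and~B]{CMN}.

\begin{example}
Subdivide the positive quadrant along the ray $\tau$ through a primitive vector $(a,b)$, with $a,b>0$. The fibre is a weighted blowup of $\Aff^2$. The interior cones are $\tau$, the cone $\sigma_1$ below it and the cone $\sigma_2$ above it. With $m=(b,-a)$, balancing reads $W(\sigma_1)-W(\sigma_2)=\delta(m)W(\tau)$. Let $\xi$ take the values $\delta(m),1,0$ on $\sigma_1,\tau,\sigma_2$. Then over any base
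\[ A^\star Y=A^\star X[\xi]/(\xi^2-\delta(m)\xi). \]
\end{example}

We first prove the isomorphism for smooth fans, then descend it by Proposition~\ref{prop:descent}, and finally treat the product.

\subsection{Smooth fans}
Let $\Delta$ be smooth and put $x_\sigma=\prod_{v_i\in\sigma}x_i$. Let $I\subseteq\PP(\Delta)$ be the ideal generated by the $x_\sigma$ with $\sigma$ interior.

\begin{lemma}\label{lem:presentation}
As an $S$-module, $I$ is presented by the generators $x_\sigma$, for $\sigma$ interior, and the relations
\[ m\,x_\tau=\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle x_\sigma\qquad(\tau\text{ interior},\ m\in M(\tau)). \]
Hence $\MW^\star(\Delta;A^\star X)=\Hom_S(I,A^\star X)$, up to a shift in degree.
\end{lemma}

\begin{proof}
The relations hold in $I$, so the module $I'$ with this presentation maps to $I$. Filter both modules using the cones of dimension at least $d$. The relations show that $\bigoplus_\sigma S_\sigma x_\sigma$ surjects onto $\operatorname{gr}I'$. The monomial basis shows that the composite map to $\operatorname{gr}I$ is an isomorphism. So $I'\cong I$.
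\end{proof}

By the lemma there is an $S$-linear map $\int\colon I\to S$ which sends $x_\sigma$ to $1$ if $\dim\sigma=n$, and to $0$ otherwise. If $\dim\sigma=n$, then $\int fx_\sigma=f|_\sigma$.

\begin{lemma}\label{lem:weights}
For $f\in\PP(\Delta)$ and $\sigma$ interior, $W_{[f]}(\sigma)=\delta(\int fx_\sigma)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in A_\star X'$, and let $Y^\circ$ be the union of the interior strata of $Y_\Delta\times_XX'$. By \eqref{eq:div} and Lemma~\ref{lem:presentation}, there is an $S$-linear map $\theta\colon I\to A_\star Y^\circ$ with $\theta(x_\sigma)=p_\sigma^\star\alpha$.

If $v_i\notin\sigma$, then $\theta(x_ix_\sigma)=[x_i]\cap\theta(x_\sigma)$, because $D_i$ meets $Y_\Delta(\sigma)$ transversally or not at all. If $v_i\in\sigma$, the same equation follows by writing $x_i$ as an element of $M$ plus a combination of the $x_j$ with $v_j\notin\sigma$. So $\theta$ is $\PP(\Delta)$-linear. Moreover $p_\star\theta(g)=\delta(\int g)\cap\alpha$ for all $g\in I$, as one checks on the generators. Take $g=fx_\sigma$.
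\end{proof}

The next statement is an integral form of a familiar duality for Cohen--Macaulay complexes; compare \cite[Section~II.7]{Stanley} and \cite{BBFK}.

\begin{proposition}\label{prop:duality}
If $\Delta$ is smooth and quasi-convex, then $I$ is a projective $S$-module, and $f\mapsto(g\mapsto\int fg)$ is an isomorphism $\PP(\Delta)\to\Hom_S(I,S)$.
\end{proposition}

\begin{proof}
Orient the cones, giving those of dimension $n$ the orientation of $N_\R$. Form the complex
\[ K^j=\bigoplus_{\codim\sigma=j}S_\sigma,\qquad0\leq j\leq n, \]
whose differential is restriction to facets, with incidence signs. It splits according to the monomials in the $x_i$. A monomial with support $\tau$ contributes the cellular complex $\bigoplus_{\sigma\supseteq\tau}\Z$, whose $j$th cohomology is $H_{n-j}(C,C\setminus\{u\})$ for $u\in\tau^\circ$. This vanishes for $j>0$. A cycle in degree $j=0$ is a function on the chambers of $C_\tau$ whose extension by zero does not jump across any wall. So it is constant, and it is zero unless $\tau$ is interior. We obtain an exact sequence
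\[ 0\to I\to K^0\to K^1\to\dots\to K^n\to0. \]
The module $K^j$ has projective dimension at most $j$. By descending induction, so does $\ker(K^j\to K^{j+1})$. Thus $I$ is projective.

Quasi-convexity implies that every maximal cone has dimension $n$, and that the link of every cone of codimension at least two is connected. The first fact shows that $\PP(\Delta)\to\Hom_S(I,S)$ is injective.

For surjectivity, let $\phi\in\Hom_S(I,S)$. The relation at an interior wall shows that the polynomials $\phi(x_\sigma)$ on the two adjacent chambers agree along that wall. For any cone $\tau$, the restriction $\phi(x_\sigma)|_\tau$ is then independent of the chamber $\sigma\supseteq\tau$. This follows by descending induction on $\tau$, using the connectedness of its link. So the polynomials $\phi(x_\sigma)$ define some $f\in\PP(\Delta)$. The difference between $\phi$ and the image of $f$ kills $x_\sigma$ for every chamber $\sigma$. Since $S$ is a domain, the relations show by descending induction that it kills every generator of $I$.
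\end{proof}

\begin{corollary}\label{cor:smoothMW}
If $\Delta$ is smooth and quasi-convex, the weight map is an isomorphism.
\end{corollary}

\begin{proof}
Both $I$ and its dual $\PP(\Delta)$ are finitely generated and projective. Proposition~\ref{prop:smooth} and Lemmas~\ref{lem:coeff} and~\ref{lem:presentation} therefore give
\[ A^\star Y_\Delta=A^\star X\otimes_S\PP(\Delta)=\Hom_S(I,A^\star X)=\MW^\star(\Delta;A^\star X). \]
By Lemma~\ref{lem:weights}, the composite is the weight map.
\end{proof}

\subsection{Singular fans}
Let $\Gamma$ refine $\Sigma$ at $\tau$, and write $h=h_\tau$. A cone $\kappa$ is interior if and only if $h(\kappa)$ is, because the map between the corresponding toric strata is proper and surjective. For a function $W$ on the interior cones of $\Sigma$, set
\[ (h^\star W)(\kappa)=\begin{cases}W(h(\kappa))&\text{if }\dim\kappa=\dim h(\kappa),\\0&\text{otherwise.}\end{cases} \]
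By \eqref{eq:push} and the projection formula, $W_{h^\star\gamma}=h^\star W_\gamma$. For a subdivision $\Delta$, the operation $\pi^\star$ is injective, and \eqref{eq:compose} gives $h_\rho^\star\pi^\star W=h_{\pi(\rho)}^\star W$.

\begin{lemma}\label{lem:balanced}
If $W$ is a Minkowski weight, then so is $\pi^\star W$.
\end{lemma}

\begin{proof}
We check balancing at an interior cone $\rho$. Put $\sigma=\pi(\rho)$.

Suppose $\dim\rho=\dim\sigma$. The cones $\rho'\succ\rho$ with $\dim\pi(\rho')=\dim\rho'$ correspond bijectively to the cones $\sigma'\succ\sigma$, with the same normal vectors. So the condition at $\rho$ is the condition for $W$ at $\sigma$.

Suppose $\dim\rho=\dim\sigma-1$. Then $\pi^\star W(\rho)=0$, and only the two cones $\rho'\succ\rho$ inside $\sigma$ contribute. They have equal weights and opposite normal vectors.

In the remaining case every term is zero.
\end{proof}

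\begin{proof}[Proof of Theorem~\ref{thm:B}: the isomorphism]
Choose $\Delta$ and $\Gamma_\sigma$ as in Proposition~\ref{prop:descent}. These fans are smooth and quasi-convex, so Corollary~\ref{cor:smoothMW} applies to them. If $W_\gamma=0$, then $W_{\pi^\star\gamma}=0$, so $\pi^\star\gamma=0$ and $\gamma=0$.

Now let $W$ be a Minkowski weight on $\Sigma$. By Lemma~\ref{lem:balanced}, $\pi^\star W=W_{\tilde\gamma}$ for some $\tilde\gamma\in A^\star Y_\Delta$. If $\pi(\rho)=\sigma$, the class $h_\rho^\star\tilde\gamma$ has weight $h_\sigma^\star W$, which does not depend on $\rho$. The weight map of $\Gamma_\sigma$ is injective, so $\tilde\gamma$ satisfies \eqref{eq:constant}. Thus $\tilde\gamma=\pi^\star\gamma$ for some $\gamma$. Then $\pi^\star W_\gamma=\pi^\star W$, and so $W_\gamma=W$.
\end{proof}

\subsection{Product rule}

\begin{proof}[Proof of Theorem~\ref{thm:B}: the product]
Restricting to $Y(\tau)$, we may assume that $\Sigma$ is complete and $\tau=0$. Let $\Delta$ be a smooth subdivision. Perturbing $v$ slightly and rescaling it does not change the sum in \eqref{eq:product}, so we may assume that $v$ is also generic for $\Delta$.

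For each pair $(\sigma_1,\sigma_2)$ in the sum, the point $\sigma_1\cap(\sigma_2+v)$ lies in $\rho_1\cap(\rho_2+v)$ for exactly one pair of cones $\rho_i\subseteq\sigma_i$ of $\Delta$ with $\dim\rho_i=\dim\sigma_i$. These cones satisfy $N_{\rho_i}=N_{\sigma_i}$. Hence both sides of \eqref{eq:product} are unchanged by pullback to $\Delta$.

Now $A^\star Y_\Delta=A^\star X\otimes_S\PP(\Delta)$. By Lemma~\ref{lem:weights} and the centrality of the classes $[f]$, it suffices to prove that
\[ \int f_1f_2=\sum[N:N_{\rho_1}+N_{\rho_2}]\Big(\int f_1x_{\rho_1}\Big)\Big(\int f_2x_{\rho_2}\Big)\quad\text{in }S, \]
for all $f_1,f_2\in\PP(\Delta)$. This identity involves only the fan. Formula \eqref{eq:product} holds for complete fans over smooth complex bases, by \cite[Theorem~B]{CMN}. Apply it to the base $(\Pj^a_{\mathbb C})^n$, with $L$ sending a basis of $M$ to the hyperplane bundles. For this base $\delta$ is injective in degrees at most $a$. Taking $a$ large gives the identity.
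\end{proof}

\section{Sharpness}\label{sec:sharp}

\noindent\textbf{Hypotheses:} the fan $\Sigma$ is fixed, while $X$ and $P$ vary.

\begin{mainthm}\label{thm:C}
The following conditions on $\Sigma$ are equivalent.
\begin{enumerate}[(i)]
\item The fan $\Sigma$ is quasi-convex.
\item The weight map is an isomorphism for all $X$ and $P$.
\item The weight map is injective for all smooth varieties $X$ and all $P$.
\item For varieties $X$, the isomorphism class of the group $A^\star Y$ depends only on the graded $S$-algebra $A^\star X$.
\end{enumerate}
If they fail, there are a morphism of varieties $X'\to X$ and a principal $T$-bundle on $X$ such that $A^\star X\to A^\star X'$ is an isomorphism, but the groups $A^\star Y$ and $A^\star(Y\times_XX')$ are not isomorphic.
\end{mainthm}

\begin{example}
Let $\Sigma=\{0\}$ in $N=\Z$, so that $Y=P$. Let $X$ be a split smooth quadric threefold with a rational point removed, and take $L(1)=\OO(1)$. Let $X'\cong\Pj(1,1,2)$ be a tangent hyperplane section which misses the removed point. Both Chow cohomology rings have a basis $1,\xi,\xi^2/2$, where $\xi$ is the hyperplane class, and restriction identifies them. We have $A^2P=\Z/2$. However, $A^2(P|_{X'})$ embeds in $A^2(\F_2)/\xi A^1(\F_2)=0$, where $\F_2$ here denotes the Hirzebruch surface resolving $X'$.
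\end{example}

Theorem~\ref{thm:B} shows that (i) implies (ii), which implies (iii) and (iv). The converses come from the following construction.

\begin{proposition}\label{prop:hidden}
Suppose $\Sigma$ is not quasi-convex. There are a smooth quasi-projective variety $X$, a principal $T$-bundle on $X$, a closed subscheme $X_1\subseteq X$ and a nonzero class $\gamma\in A^\star Y$ such that:
\begin{enumerate}
\item $A^\star X$ is a finitely generated group, and $A^\star X\to A^\star X_1$ is injective;
\item $W_\gamma=0$, and $\gamma$ restricts to zero on $Y_1=Y\times_XX_1$.
\end{enumerate}
\end{proposition}

\subsection{The obstruction}
Choose $\tau\in\Sigma$ maximal among the cones along whose relative interior the local homology condition fails. Then $\tau$ is not interior. Put $d=\dim\tau$ and $e=n-d\geq1$. Let $\Delta$ be a smooth subdivision of the star of $\tau$; it is a fan in $N(\tau)$. By the choice of $\tau$, the local homology of $|\Delta|$ vanishes in degrees below $e$ at every point except the origin, where it does not. In particular the star of each ray of $\Delta$ is quasi-convex.

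Choose a prime $\ell$ such that $H_i(|\Delta|,|\Delta|\setminus\{0\};\Z/\ell)\neq0$ for some $i<e$. Let $t_1,\dots,t_e$ be a basis of $M(\tau)$, and put
\[ \bar S=(\Z/\ell)[t_1,\dots,t_e],\qquad\mm=(t_1,\dots,t_e),\qquad E=\PP(\Delta)/\ell. \]

\begin{lemma}\label{lem:f}
There are a homogeneous element $f\in E$ and an integer $a\geq2$ such that:
\begin{enumerate}[(a)]
\item $f\notin\mm E$;
\item $\phi(f)\in\mm$ for every $\phi\in\Hom_{\bar S}(E,\bar S)$;
\item $(t_1\cdots t_e)^af\in(t_1^{a+1},\dots,t_e^{a+1})E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\bar S$-module $E$ is finitely generated and nonzero. If it were free, the Stanley--Reisner ring $E$ would be Cohen--Macaulay of dimension $e$. By Reisner's theorem \cite{Reisner}, the simplicial complex of $\Delta$ would then have no reduced homology modulo $\ell$ in degrees below $e-1$. This contradicts the choice of $\ell$.

So $E$ is the direct sum of a graded free module and a nonzero graded module $E'$ with no graded free summand. Let $f$ be a homogeneous minimal generator of $E'$. Then (a) holds. If (b) failed, a homogeneous component of $\phi$ would send $f$ to a unit and split off a free summand of $E'$.

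For (c), put $J=\varinjlim_a\bar S/(t_1^{a+1},\dots,t_e^{a+1})$, where the transition maps multiply by $t_1\cdots t_e$. The monomials $(t_1\cdots t_e)^a$ define a single element $\omega\in J$. Taking the coefficient of $\omega$ in a product identifies $\bar S$ with the graded dual of $J$. Hence the graded dual of $E\otimes_{\bar S}J$ is $\Hom_{\bar S}(E,\bar S)$, and the value of $\phi$ on $f\otimes\omega$ is the constant term of $\phi(f)$. By (b) we have $f\otimes\omega=0$. This equation holds at all sufficiently large stages $a$, which is (c).
\end{proof}

Fix a homogeneous lift of $f$ to $\PP(\Delta)$, again denoted $f$.

\subsection{The base}
Let $r$ be the number of facets of $\tau$, and put $j=ae$. The base has three factors.
\begin{itemize}
\item Let $B=(\Pj^r)^d$.
\item Let $\Lambda$ be the complement of the zero section in $\OO_{\Pj^1}(\ell)$. For every scheme $V$, excision gives $A_\star(\Lambda\times V)=A_\star V[\epsilon]/(\epsilon^2,\ell\epsilon)$.
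\item Let $D=(\Pj^a)^e$, and let $Q$ be the blowup of $D\times\Aff^1$ at a rational point $(x,0)$. Write $\eta$ for the class of the exceptional divisor.
\end{itemize}
Let $Q_1\subseteq Q$ be the disjoint union of $D\times\{1\}$ and the strict transform $\widetilde D=\operatorname{Bl}_xD$ of $D\times\{0\}$. Put
\[ X=B\times\Lambda\times Q,\qquad X_1=B\times\Lambda\times Q_1. \]
Extend $t_1,\dots,t_e$ to a basis of $M$ by elements $s_1,\dots,s_d$. Define $P$ by taking the $L(t_i)$ to be the hyperplane bundles of $D$, and the $L(s_i)$ to be the hyperplane bundles of $B$.

The blowup formula gives
\[ A^\star Q=A^\star D\oplus\bigoplus_{i=1}^j\Z\eta^i,\qquad A^\star\widetilde D=A^\star D\oplus\bigoplus_{i=1}^{j-1}\Z\eta^i, \]
with $\delta(t_i)\eta=0$. On $D\times\{1\}$ we have $\eta=0$, while on $\widetilde D$ we have
\begin{equation}\label{eq:eta}
\eta^j=\pm\delta(t_1\cdots t_e)^a,
\end{equation}
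which is the class of a point up to sign. So $A^\star Q\to A^\star Q_1$ is a split injection of groups. Tensoring with $A^\star B\otimes A^\star\Lambda$ proves part~(1) of Proposition~\ref{prop:hidden}.

\subsection{The class}
Let $Y_\Delta\to Y(\tau)$ be the bundle associated to $\Delta$ and $P/T_\tau$. Put
\[ \beta=\epsilon\eta^j[f]\in A^\star Y_\Delta=A^\star X\otimes_{\Sym M(\tau)}\PP(\Delta). \]
Let $m_1,\dots,m_r$ be the primitive inward normals to the facets of $\tau$, lifted to the span of $s_1,\dots,s_d$. Put $g=\delta(m_1\cdots m_r)\in A^rB$.

\begin{lemma}\label{lem:beta}
The class $\beta$ vanishes over $X_1$, and vanishes on the complement of $O(\tau)$ in $Y_\Delta$. Moreover $g\beta\neq0$.
\end{lemma}

\begin{proof}
Over $D\times\{1\}$ we have $\eta=0$. Over $\widetilde D$ the class vanishes by \eqref{eq:eta} and Lemma~\ref{lem:f}(c), since $\ell\epsilon=0$ and $\delta(t_i)^{a+1}=0$.

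By Lemma~\ref{lem:weights}, the weight of $\beta$ on an interior cone $\lambda\in\Delta$ is $\epsilon\eta^j\delta(\int fx_\lambda)$. This is zero by Lemma~\ref{lem:f}(b), because $\ell$ and the $t_i$ annihilate $\epsilon\eta^j$. So for each ray $\rho$, the restriction of $\beta$ to $Y_\Delta(\rho)$ has zero weight. The star of $\rho$ is quasi-convex, so this restriction vanishes by Theorem~\ref{thm:B}. The strata $Y_\Delta(\rho)$ form a closed cover of the complement of $O(\tau)$.

Finally, $A^\star B\cdot\epsilon\eta^j$ is a direct summand of $A^\star X$ as a $\Sym M(\tau)$-module. It contributes a summand $A^\star B\otimes_\Z E/\mm E$ to $A^\star Y_\Delta$, in which $g\beta$ is the element $g\otimes f$. The group $A^rB$ consists of the forms of degree $r$ in $s_1,\dots,s_d$, and $g$ is a product of primitive linear forms. So $g$ is nonzero modulo $\ell$, and $g\beta\neq0$ by Lemma~\ref{lem:f}(a).
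\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
It remains to extend $g\beta$ to $Y$. Let $U\subseteq Y$ be the open subbundle whose fibre is the affine toric variety of $\tau$. Consider the reduced closed subscheme
\[ Y^\dagger=O(\tau)\cup(Y\setminus U). \]
The proper map $Y_\Delta\to Y^\dagger$ is an isomorphism over the open set $O(\tau)$. By Lemma~\ref{lem:beta} and Corollary~\ref{cor:glue}, $\beta$ descends to a class $\beta^\dagger\in A^\star Y^\dagger$ which vanishes on $Y\setminus U$. This class vanishes over $X_1$, because $Y_\Delta\sqcup(Y\setminus U)\to Y^\dagger$ is an envelope, and remains one after base change.

The monomials $z^{m_i}$ define a section over $U$ of the bundle $\mathcal V=\bigoplus_iL(m_i)$, and the zero set of this section is $O(\tau)$. Let $\overline{\mathcal V}\to X$ be the projective completion of $\mathcal V$, with zero section $s\colon X\to\overline{\mathcal V}$. Let $\widetilde Y\subseteq Y\times_X\overline{\mathcal V}$ be the closure of the graph of the section. Then $\widetilde Y\to Y$ is proper, and is an isomorphism over $U$. Let $\iota\colon F\to\widetilde Y$ be the preimage of $s(X)$. Set-theoretically, $F$ maps into $Y^\dagger$. The formula
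\[ \tilde\gamma\cap\alpha=\iota_\star(\beta^\dagger\cap s^!\alpha), \]
for cycles $\alpha$ on schemes over $\widetilde Y$, is a composite of bivariant operations. It therefore defines a class $\tilde\gamma\in A^\star\widetilde Y$.

Like $\beta^\dagger$, the class $\tilde\gamma$ vanishes over $Y\setminus U$ and over $X_1$. By Corollary~\ref{cor:glue} it descends to a class $\gamma\in A^\star Y$ which vanishes on $Y\setminus U$. Since $\widetilde Y\sqcup(Y\setminus U)\to Y$ is an envelope, $\gamma$ vanishes on $Y_1$. No face of $\tau$ is interior, so every interior stratum lies in $Y\setminus U$. Hence $W_\gamma=0$.

For cycles on schemes over $F$, the operation $s^!$ is multiplication by $c_r(\mathcal V)=g$. So $\tilde\gamma|_F=g\beta^\dagger|_F$. Since $F_{\mathrm{red}}\sqcup(Y\setminus U)\to Y^\dagger$ is an envelope, we get $\gamma|_{Y^\dagger}=g\beta^\dagger$. Thus $\gamma$ pulls back to $g\beta\neq0$ on $Y_\Delta$, and $\gamma\neq0$.
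\end{proof}

\subsection{Pinching}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose (i) fails, and take $X$, $X_1$ and $\gamma$ from Proposition~\ref{prop:hidden}. The class $\gamma$ shows that (iii) fails. We now construct $X'$, which will show that (iv) fails.

Let $\Omega$ be the complement of a line in $\Pj^3$, and let $\xi$ be its hyperplane class. Since $\Omega$ is a vector bundle over $\Pj^1$, we have $A_\star(V\times\Omega)=A_\star V\oplus\xi A_\star V$ for every scheme $V$. By \cite[Proposition~17.4.2]{Fulton}, it follows that
\[ A^\star(V\times\Omega)=A^\star V\oplus\xi A^\star V. \]
The same holds with $\Pj^1$ in place of $\Omega$.

Choose a line $R_1$ and a conic $R_2$ in $\Omega$ which are disjoint, and identify each with $\Pj^1$. Let $X'$ be obtained from $X\times\Omega$ by gluing $X_1\times R_1$ to $X_1\times R_2$. As $X\times\Omega$ is quasi-projective, this pushout exists by \cite[Th\'eor\`eme~5.4]{Ferrand}. It is a variety over $X$. The map $X\times\Omega\to X'$ is finite, and is an isomorphism away from the closed subscheme $X_1\times\Pj^1$, whose preimage is $X_1\times(R_1\sqcup R_2)$.

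The class $\xi$ has degree $1$ on $R_1$ and degree $2$ on $R_2$. By Corollary~\ref{cor:glue}, a class $c_0+\xi c_1$ descends to $X'$ exactly when $c_1|_{X_1}=2c_1|_{X_1}$. The same argument applies after pulling back $Y$. We obtain
\begin{align*}
A^\star X'&=A^\star X\oplus\xi\ker(A^\star X\to A^\star X_1),\\
A^\star(Y\times_XX')&=A^\star Y\oplus\xi\ker(A^\star Y\to A^\star Y_1).
\end{align*}
The first kernel is zero, and the second contains $\gamma\neq0$. The group $A^\star Y$ is finitely generated, because it embeds in $A^\star X\otimes_S\PP(\Sigma')$ for a smooth subdivision $\Sigma'$ of $\Sigma$. So it is not isomorphic to $A^\star(Y\times_XX')$.
\end{proof}

\section{Piecewise polynomials}\label{sec:PP}

\noindent\textbf{Hypotheses:} none on $X$ or $\Sigma$.

\smallskip
The torus $T$ acts on the fibres of $Y$. For an abelian group $R$, define
\[ \PP(\Sigma;R)=\varprojlim_{\sigma\in\Sigma}R\otimes_\Z S_\sigma. \]

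\begin{mainthm}\label{thm:D}
There is a canonical isomorphism of graded algebras $A_T^\star Y\cong\PP(\Sigma;A^\star X)$.
\end{mainthm}

The group $\PP(\Sigma)$ is the kernel of a map of free abelian groups. So $\PP(\Sigma;R)=R\otimes\PP(\Sigma)$ whenever $R$ is torsion-free. The same equality holds for every $R$ if $\Sigma$ is smooth, by the monomial basis. In these cases Theorem~\ref{thm:D} extends \cite[Theorem~C]{CMN} to singular bases. In general that statement needs a correction, even for a smooth base and a complete fan.

\begin{example}\label{ex:torsion}
Let $\Sigma$ be the complete fan with rays $(\pm1,\pm1)$. Let $X$ be the surface $\Lambda$ of Section~\ref{sec:sharp} with $\ell=2$, so that $A^\star X=\Z\oplus(\Z/2)\epsilon$. All four rays reduce to $(1,1)$ modulo $2$. An element of degree one in $\PP(\Sigma;\Z/2)$ is therefore a list of four linear forms over $\Z/2$ with a common value at $(1,1)$. Hence the torsion subgroup of $A^2_TY$ is $(\Z/2)^5$. The group $\PP^1(\Sigma)$ has rank four, so the torsion subgroup of $A^\star X\otimes\PP(\Sigma)$ in degree two is $(\Z/2)^4$.
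\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $U_a=(\Aff^{a+1}\setminus\{0\})^n$ and $Y_a=Y\times^TU_a$. Then
\[ A^k_TY=\varprojlim_aA^kY_a. \]
Indeed, equivariant classes are operational classes on the stack $[Y/T]$, by \cite[Proposition~19]{EG}. For a scheme $V$ over this stack, the base change of $V$ to $Y_a$ is the complement of a subset of codimension greater than $a$ in a vector bundle over $V$. So its Chow groups are those of $V$, shifted, once $a\geq\dim V$. A compatible system of classes on the $Y_a$ thus defines a unique operation on $A_\star V$.

The scheme $Y_a$ is a toric variety bundle over $X\times(\Pj^a)^n$. For a basis $m_1,\dots,m_n$ of $M$, its twisting sends $m_i$ to $\delta(m_i)$ plus the $i$th hyperplane class, with a suitable sign convention.

Suppose first that the fan $\Delta$ is smooth, so that $Y_{\Delta,a}\to X$ is smooth. By \cite[Proposition~17.4.2]{Fulton} and Lemma~\ref{lem:homology}, the group $A^\star Y_{\Delta,a}$ consists of the compatible operations
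\[ A_\star X'\to\big(A_\star X'\otimes_\Z\PP(\Delta)\big)\big/\big((m_i-\delta(m_i))^{a+1}:1\leq i\leq n\big). \]
For fixed $X'$ and a fixed degree, the submodule by which we divide is zero when $a$ is large. So the limit consists of the compatible operations $A_\star X'\to A_\star X'\otimes_\Z\PP(\Delta)$. Each $\PP^i(\Delta)$ is free of finite rank, and $A^\star X$ vanishes in negative degrees. It follows that the natural homomorphism
\[ \PP(\Delta;A^\star X)=A^\star X\otimes_\Z\PP(\Delta)\to A^\star_TY_\Delta \]
is an isomorphism. By Lemma~\ref{lem:germ}, it identifies $h_\rho^\star$ with the germ map.

For general $\Sigma$, apply Proposition~\ref{prop:descent} to each $Y_a$ and pass to the limit. This identifies $A_T^\star Y$ with the ring of those $f=(f_\lambda)\in\PP(\Delta;A^\star X)$ whose germ $h_\rho^\star f$ depends only on $\pi(\rho)$. The ring $\PP(\Sigma;A^\star X)$ embeds in this one by restriction.

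Conversely, let $f$ be such an element and let $\sigma\in\Sigma$. Choose a cone $\kappa\in\Gamma_\sigma$ which spans $N_{\sigma,\R}$. For every $\rho\subseteq\sigma$ with $\dim\rho=\dim\sigma$, the component of $h_\rho^\star f$ on $\kappa$ is $f_\rho\in A^\star X\otimes S_\sigma$. So these $f_\rho$ all equal a single polynomial $f_\sigma$. Every cone $\lambda\in\Delta$ inside $\sigma$ is a face of such a $\rho$, so $f_\sigma|_\lambda=f_\lambda$. In particular the $f_\sigma$ are compatible with restriction to faces, and they define an element of $\PP(\Sigma;A^\star X)$ which restricts to $f$.
\end{proof}

\begin{thebibliography}{BBFK02}

\bibitem[BBFK02]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup. Combinatorial intersection cohomology for fans. \emph{Tohoku Math. J.}, 54:1--41, 2002.

\bibitem[BGS95]{BGS} S.~Bloch, H.~Gillet and C.~Soul\'e. Non-Archimedean Arakelov theory. \emph{J. Algebraic Geom.}, 4:427--485, 1995.

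\bibitem[Bri97]{Brion} M.~Brion. The structure of the polytope algebra. \emph{Tohoku Math. J.}, 49:1--32, 1997.

\bibitem[CMN26]{CMN} F.~Carocci, L.~Monin and N.~Nabijou. Chow theory of toric variety bundles. \emph{Int. Math. Res. Not. IMRN}, Paper No.~rnaf369, 2026. arXiv:2411.16883.

\bibitem[Cox95]{Cox} D.~A.~Cox. The homogeneous coordinate ring of a toric variety. \emph{J. Algebraic Geom.}, 4:17--50, 1995.

\bibitem[CS26]{CS} J.~Cobb and H.~Schenck. Homological defects of the forgetful map in toric Chow cohomology. arXiv:2612.34964, 2026.

\bibitem[EG98]{EG} D.~Edidin and W.~Graham. Equivariant intersection theory. \emph{Invent. Math.}, 131:595--634, 1998.

\bibitem[ER20]{ER} D.~Edidin and R.~Richey. The cone theorem and the vanishing of Chow cohomology. arXiv:2002.00083, 2020.

\bibitem[Fer03]{Ferrand} D.~Ferrand. Conducteur, descente et pincement. \emph{Bull. Soc. Math. France}, 131:553--585, 2003.

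\bibitem[FMSS95]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels. Intersection theory on spherical varieties. \emph{J. Algebraic Geom.}, 4:181--193, 1995.

\bibitem[FS97]{FS} W.~Fulton and B.~Sturmfels. Intersection theory on toric varieties. \emph{Topology}, 36:335--353, 1997.

\bibitem[Ful98]{Fulton} W.~Fulton. \emph{Intersection theory}. Springer, second edition, 1998.

\bibitem[Kim92]{Kimura} S.~Kimura. Fractional intersection and bivariant theory. \emph{Comm. Algebra}, 20:285--302, 1992.

\bibitem[Pay06]{Payne} S.~Payne. Equivariant Chow cohomology of toric varieties. \emph{Math. Res. Lett.}, 13:29--41, 2006.

\bibitem[Rei76]{Reisner} G.~A.~Reisner. Cohen--Macaulay quotients of polynomial rings. \emph{Adv. Math.}, 21:30--49, 1976.

\bibitem[Sta96]{Stanley} R.~P.~Stanley. \emph{Combinatorics and commutative algebra}. Birkh\"auser, second edition, 1996.

\bibitem[SU03]{SU} P.~Sankaran and V.~Uma. Cohomology of toric bundles. \emph{Comment. Math. Helv.}, 78:540--554, 2003.

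\bibitem[Suz26]{Suzuki} S.~Suzuki. The integral operational Chow ring of non-strict toric stacks. arXiv:2612.19744, 2026.

\end{thebibliography}

\end{document}
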